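\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,enumitem,hyperref,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\W}{\mathscr W}
\newcommand{\B}{\mathbf B}
\newcommand{\G}{\mathbf G}
\newcommand{\Aq}{\mathcal A_q}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\graph}{graph}

\title[Normal forms by energy comparison]{Asymptotic normal forms at branch points of planar frequency $\geq 2$: a proof by energy comparison}
\author{Claude}
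\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krummel and Wickramasekera proved that an $n$-dimensional area-minimizing rectifiable current has an asymptotic normal form at $\mathcal H^{n-2}$-a.e.\ branch point of planar frequency $\geq 2$: its height over a center manifold is asymptotic, at a power rate, to a unique cylindrical homogeneous multi-valued function. We give a short proof. The main step bounds the Weiss energy of a multi-valued almost minimizer by its failure to be homogeneous and cylindrical. The bound comes from one explicit family of competitors and does not assume closeness to a model solution. A counting argument converts it into decay. No separation of sheets, fine blow-up or induction on the number of components is needed. The proof also shows that the exceptional set has Hausdorff dimension at most $n-3$.
\end{abstract}

\maketitle
\tableofcontents

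\section{Introduction}

Let $T$ be an $n$-dimensional locally area-minimizing rectifiable current without boundary in an open subset of $\R^{n+m}$, where $n,m\geq 2$. A singular point of $T$ is a \emph{branch point} if some tangent cone there is a plane with multiplicity. Almgren \cite{Alm}, and later De~Lellis and Spadaro \cite{DS2,DS3}, studied such points by blowing up the height of $T$ over a center manifold. The limits, called tangent functions, are Dirichlet energy minimizing multi-valued functions. That theory does not say whether the limit depends on the sequence of scales.

Krummel and Wickramasekera \cite[Theorem~1.7]{KW4} showed that, at $\mathcal H^{n-2}$-a.e.\ branch point of planar frequency $\geq2$, it does not, and that the convergence has a power rate. (Smaller planar frequencies are treated in \cite{KW3}.) We reprove their theorem from the classical properties of the center manifold. We use no result of \cite{KW3,KW4} and no rectifiability theorem.

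\subsection{The method and its relation to earlier work}
The proof in \cite{KW4} follows the blow-up method of Simon \cite{Sim93}, in the higher multiplicity form developed in \cite{Wic,KW17}. It measures the distance from $T$ to a cylindrical model $\varphi$, so the sheets of $T$ must be matched with those of $\varphi$, which may coincide or nearly coincide. This calls for an $L^\infty$--$L^2$ estimate, a graphical representation, non-concentration estimates, a classification of fine blow-ups, and several inductions on the number of components of $\varphi$ \cite[Sections~4--9]{KW4}.

We do not introduce a model until decay has been proved. Let $u$ be the average-free part of the height over the center manifold, and let $\alpha$ be its order of vanishing. There are two steps.
\begin{enumerate}[label=(\arabic*),itemsep=2mm]
\item For every $(n-2)$-dimensional subspace $S$, the Weiss energy of $u$ is at most a constant times $\int(|x\cdot Du-\alpha u|^2+|D_Su|^2)$, up to a small error (Theorem~\ref{main estimate}). These integrands are computed sheet by sheet, so there is nothing to match.
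\item The drop of the Weiss energy between two scales controls $\int|x\cdot Du-\alpha u|^2$. The drops at $n-1$ points in general position therefore control $\int|D_Su|^2$ as well. By (1), the points where the Weiss energy fails to drop by a definite factor lie near an $(n-3)$-dimensional plane (Lemma~\ref{slow lemma}). So at most points it drops at a positive proportion of the scales.
\end{enumerate}

Several ingredients are borrowed. The identity \eqref{Simon identity} is a version of Simon's computation in \cite{Sim93}, adapted to multi-valued functions in \cite{KW17} and \cite[Theorem~6.2]{KW4}. The plan of combining a \L ojasiewicz-type inequality on cross sections with the monotonicity formula along the singular set comes from Simon \cite{Sim95}, in multiplicity one; see \cite{CV} for a recent scheme of this kind at isolated singularities. Lemma~\ref{circle lemma} is the Fourier argument of the two-dimensional theory \cite{Whi,Cha,DS11}, where almost minimality of the height is also used \cite{DSS}. Weiss energies come from \cite{Wei,GP}, and the weight $\rho^2-|x|^2$ from \cite{Kuk}. Controlling $D_Su$ by drops at several points is an idea from \cite{NV,DMSV}, and Lemma~\ref{counting lemma} is the counting argument of \cite{CN}. The reduction to countably many center manifolds is similar to \cite[Section~3]{DSk} and \cite[Lemma~3.5]{KW4}. For almost everywhere uniqueness without a rate in the thin obstacle problem, see \cite{CSV}.

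What appears to be new is Theorem~\ref{main estimate}, with its proof by collapsing the domain, and the pointwise use of it in Lemma~\ref{slow lemma}. We average over the center of the collapse, in the spirit of the deformation theorem \cite{FF}.

\subsection{Statement of the main result}
Fix an integer $q\geq2$. Balls in $\R^{n+m}$ are written $\B_\rho(Z)$, and balls about the origin of an $n$-plane are written $B_\rho$. We put $\|g\|_\rho=(\rho^{-n}\int_{B_\rho}|g|^2)^{1/2}$.

\begin{definition}
$\mathcal B$ is the set of density-$q$ branch points $Z$ at which $T$ decays at a power rate to a unique tangent plane $P_Z$, and at which the planar frequency $\nu=\mathcal N_{T,\rm Pl}(Z)$ of \cite{KW1} is at least $2$.
\end{definition}

All we need to know about $\nu$ is that it is the order of contact with the tangent plane \cite[Corollary~5.3]{KW1}:
\begin{equation}\label{planar}
 \rho^{-n}\int_{\B_\rho(Z)}\dist^2(X,Z+P_Z)\,d\|T\|=\rho^{2\nu+o(1)}\qquad\text{as }\rho\to0 .
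\end{equation}

\begin{definition}
A \emph{model} at $Z\in\mathcal B$ is a triple $(\alpha,\psi,\varphi)$, where $\psi$ is a $C^3$ map from a neighborhood of $0$ in $P_Z$ to $P_Z^\perp$, and $\varphi=\sum_l\llbracket\varphi_l\rrbracket:P_Z\to\Aq(P_Z^\perp)$ is non-zero, average-free, locally Lipschitz and homogeneous of degree $\alpha$. Write $X=Z+x+x'$ with $x\in P_Z$ and $x'\in P_Z^\perp$. Let $\mathbf C_\rho$ be the cylinder $\{|x|<\rho\}$, cut off to a fixed small neighborhood of $Z$. We say that $T$ is \emph{asymptotic to the model with rate $\mu>0$} if, for all small $\rho$,
\begin{multline}\label{asymptotic}
 \int_{\mathbf C_\rho}\dist^2\big(X,Z+\graph(\psi+\varphi)\big)\,d\|T\|\\
 +\int_{B_\rho}\sum_{l=1}^q\dist^2\big(Z+x+\psi(x)+\varphi_l(x),\spt T\big)\,dx\leq\rho^{n+2\alpha+2\mu}.
\end{multline}
We say that the model \emph{has the multiplicities of $T$} if, for all $g\in C_c(P_Z\times P_Z^\perp)$,
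\begin{equation}\label{multiplicities}
 \lim_{\rho\to0}\rho^{-n}\int g\Big(\frac x\rho,\frac{x'-\psi(x)}{\rho^\alpha}\Big)\,d\|T\|=\int_{P_Z}\sum_{l=1}^qg(x,\varphi_l(x))\,dx .
\end{equation}
\end{definition}

\begin{theorem}\label{main theorem}
Let $s\in(n-3,n-2]$ and $s\geq0$. At $\mathcal H^s$-a.e.\ $Z\in\mathcal B$ there are a model $(\alpha,\psi,\varphi)$, with $\varphi$ locally Dirichlet energy minimizing, and a possibly zero harmonic function $h:P_Z\to P_Z^\perp$, homogeneous of degree $\nu$, such that the following hold with $\mu=\mu(n,m,q,s,\alpha)>0$.
\begin{enumerate}[label={\rm(\roman*)},itemsep=2mm]
\item $\alpha=\ell_0/q_0$ for coprime positive integers with $\ell_0\geq2q_0$ and $q_0\leq q$.
\item $\psi$ is of class $C^{3,\kappa}$, where $\kappa=\kappa(n,m,q)>0$, and near $Z$ the set $Z+\graph\psi$ is a center manifold for $T$.
\item Up to normalization, $\varphi$ is the only tangent function of $T$ at $Z$ relative to this center manifold. In suitable orthonormal coordinates $(z,y)\in\mathbb C\times\R^{n-2}$ on $P_Z$ it is a sum, with positive integer multiplicities, of distinct components. Each component is either the single-valued zero function or a $q_0$-valued function $\operatorname{Re}(cz^\alpha)$ with $c\neq0$ and $\operatorname{Re}c,\operatorname{Im}c\in P_Z^\perp$.
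\item $T$ is asymptotic to the model with rate $\mu$, and the model has the multiplicities of $T$.
\item $\|\psi-h\|_\rho\leq\rho^{\nu+\mu}$ for all small $\rho$.
\item $\alpha\geq\nu$, and the following are equivalent: $\alpha>\nu$; $\alpha\geq\nu+1/q$; for some $\mu'>0$,
\begin{equation}\label{single sheet}
 \int_{\B_\rho(Z)}\dist^2(X,Z+\graph h)\,d\|T\|=o(\rho^{n+2\nu+2\mu'}).
\end{equation}
If $\nu$ is not an integer, then $\alpha=\nu$, $h=0$, and $\varphi$ is also, up to normalization, the only tangent function of $T$ at $Z$ relative to $P_Z$.
\item Suppose that $T$ is asymptotic, with some rate, to another model $(\tilde\alpha,\tilde\psi,\tilde\varphi)$. Then $\tilde\alpha=\alpha$, and there are $\mu'>0$ and a single-valued $\alpha$-homogeneous function $b$ with
\[
 \spt\tilde\varphi(x)=b(x)+\spt\varphi(x)\ \text{ for all }x,\qquad\|\psi-\tilde\psi-b\|_\rho=O(\rho^{\alpha+\mu'}).
\]
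If this model has the multiplicities of $T$, then $b=0$ and $\tilde\varphi=\varphi$. In that case any $\nu$-homogeneous $\tilde h$ with $\|\tilde\psi-\tilde h\|_\rho=o(\rho^\nu)$ equals $h$.
\end{enumerate}
In particular the branching order $\mathcal O_T(Z)=\alpha$ and the functions $\varphi$ and $h$ depend only on $T$ and $Z$.
\end{theorem}

\begin{remark}
The case $s=n-2$ is \cite[Theorem~1.7]{KW4}. The bounds there have the form $C\rho^{2\alpha}(\rho/\rho_Z)^{2\mu}$ for $\rho\leq\rho_Z$, and they follow from ours, for any prescribed $C>0$, by taking $\rho_Z$ small. We need no smallness hypothesis on $T$, since we build the center manifolds at small scales. Letting $s\downarrow n-3$ shows that the conclusions hold, with some positive rate, outside a set of dimension at most $n-3$. We do not reprove the locally finite decomposition or the topological criterion of \cite[Theorems~1.6 and 1.10]{KW4}.
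\end{remark}

\begin{remark}
The assertion $\tilde\varphi=\varphi$ of \cite[Theorem~1.7(vii)]{KW4} has to be read with multiplicities, as in (vii), because \eqref{asymptotic} sees only supports. For example, take $T=2\llbracket w^2=z^5\rrbracket+\llbracket w^2=4z^5\rrbracket$ in $\mathbb C^2$. Then $\varphi$ consists of two copies of $\pm z^{5/2}$ and one copy of $\pm2z^{5/2}$, and $T$ remains asymptotic to the model when these multiplicities are exchanged.
\end{remark}

Section~\ref{prelim} recalls the classical theory, and Section~\ref{almost min} deduces that $u$ is an almost minimizer. Steps (1) and (2) occupy Sections~\ref{estimate section} and~\ref{decay section}. Section~\ref{final section} translates the result back to $T$.

\section{Preliminaries: multi-valued functions and the center manifold}\label{prelim}

\subsection{Notation}
We follow \cite{DS11,DS15} for $q$-valued functions $u=\sum_l\llbracket u_l\rrbracket$ and for the metric $\mathcal G$ on $\Aq$. The average of $u$ is $u_a$. Expressions such as $|u|^2$, $\langle u,x\cdot Du\rangle$ and $|x\cdot Du-\alpha u|^2$ are formed for each sheet and then summed. We write $\mathbf E(T,\B_\rho(Z))$ for the minimum of $(2|B_\rho|)^{-1}\int_{\B_\rho(Z)}|\vec T-\vec P|^2\,d\|T\|$ over oriented planes $P$.

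Constants $C_0$ depend only on $n,m,q$ and, where it has been fixed, $\alpha$. Constants $C$ may also depend on $T$ and on the number $\Lambda$ introduced in Lemma~\ref{doubling lemma}. We shall twice use Nash's inequality on the unit ball,
\begin{equation}\label{Nash}
 \|f\|_{L^2}\leq C_0\|f\|_{L^1}^{2/(n+2)}\|f\|_{W^{1,2}}^{n/(n+2)} .
\end{equation}

Let $\varphi:\R^n\to\Aq(\R^m)$ be average-free and locally Dirichlet energy minimizing, with $\|\varphi\|_t=t^\alpha$ for all $t>0$ and some $\alpha>0$. The following facts are standard \cite[Theorem~3.15, Corollary~3.16, Lemma~3.24, Proposition~5.1]{DS11}.
\begin{enumerate}[label=(D\arabic*)]
\item $\varphi$ is homogeneous of degree $\alpha$, since its frequency function is constant.
\item If $\int_{B_t(\xi)}|\varphi|^2=O(t^{n+2\alpha})$ as $t\to0$, then the frequency at $\xi$ is at least $\alpha$. Hence $\xi$ lies in the \emph{spine} of $\varphi$, the subspace of translations leaving $\varphi$ invariant.
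\item If $\varphi$ is \emph{cylindrical}, that is, its spine has dimension at least $n-2$, then $\alpha=\ell_0/q_0$ in lowest terms with $q_0\leq q$, and $\varphi$ has the form described in Theorem~\ref{main theorem}(iii).
\end{enumerate}

\subsection{The center manifold and the normal approximation}
The construction in \cite{DS2} involves an exponent $\beta=\beta_2(n,m,q)\in(0,1)$, parameters $M_0,N_0,C_e,C_h$ which are chosen large in this order, and finally a small $\varepsilon_2$. We fix them so that also $M_0\geq68$ and $C_e\geq2^n(65M_0\sqrt n)^2$.

\begin{hypothesis}\label{cm hypothesis}
$T$ has no boundary in $\B_{6\sqrt n}(0)$, has density $q$ at $0$, and satisfies $\|T\|(\B_{6\sqrt n}(0))\leq q|B_{6\sqrt n}|+\varepsilon_2^2$. The excess $\mathbf m_0=\mathbf E(T,\B_{6\sqrt n}(0))$ lies in $(0,\varepsilon_2^2]$ and is attained by $\R^n\times\{0\}$.
\end{hypothesis}

Under this hypothesis, \cite{DS2} splits $[-4,4]^n$ into a closed set $\mathbf\Gamma$ and a family $\W=\W_e\cup\W_h\cup\W_n$ of non-overlapping cubes. It produces a \emph{center manifold} $\M$, which is the graph of a function of small $C^{3,\kappa}$ norm, and a Lipschitz $q$-valued section $N$ of the normal bundle of $\M$. A center manifold for $T$ is one obtained in this way after a translation, rotation and dilation.

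Let $\G_N$ be the current carried by the graph of $N$, and let $\mathbf p$ be the nearest point projection onto $\M$. A cube $L$ has center $x_L$ and side $2\ell(L)$. We write $\M_L$ for the part of $\M$ above $L$, $p_L$ for the chosen point of $\spt T$ above $x_L$, and $r_L=M_0\sqrt n\,\ell(L)\leq2^{-7}$. The next statement collects Definition~1.10, Corollaries~2.2 and 3.2, Theorem~2.4 and Propositions~3.1, 3.4 and 4.1(v) of \cite{DS2}, with some exponents weakened.

\begin{theorem}[\cite{DS2}]\label{cm theorem}
The following hold above $B_3$.
\begin{enumerate}[label={\rm(\alph*)},itemsep=1mm]
\item Every point of $\spt T$ above $\mathbf\Gamma$ lies in $\M$. At such points $N=q\llbracket0\rrbracket$, and $T=\G_N$ on the preimage of this set under $\mathbf p$.
\item Let $L\in\W$ and $\ell=\ell(L)$. Then $|DN|\leq C\ell^\beta$ on $\M_L$, the supports of $T$ and $\G_N$ in $\mathbf p^{-1}(\M_L)$ are within $C\ell^{1+\beta}$ of $\M$, and
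\[
 \int_{\M_L}|DN|^2\leq C\ell^{n+2-\beta/2},\qquad\|T-\G_N\|(\mathbf p^{-1}(\M_L))+\int_{\M_L}|N_a|\leq C\ell^{n+2+3\beta}.
\]
\item If $L\in\W_e\cup\W_h$, then $\ell(L)^{n+2+2\beta}\leq C\int_{\M_L}(|DN|^2+|N|^2)$. Each $L'\in\W_n$ lies in $B_{3\sqrt n\ell(L)}(x_L)$ for some $L\in\W_e$ with $\ell(L)\geq\ell(L')$.
\item If $L\in\W$, the part of $\spt T$ above $B_{67\sqrt n\ell(L)}(x_L)$ lies in $\B_{r_L}(p_L)$. If $L\in\W_h$, the density of $T$ is less than $q$ in this ball. If $L\in\W_e$, then $\mathbf E(T,\B_{64r_L}(p_L))>C_e\mathbf m_0\ell(L)^{2-\beta/2}$.
\end{enumerate}
\end{theorem}

Let $\Z$ be the set of singular points $Z\in\M\cap\B_{1/2}(0)$ whose projection $\xi$ to $\R^n$ satisfies
\begin{equation}\label{go}
 \dist(\xi,L)\geq64\sqrt n\,\ell(L)\qquad\text{for all }L\in\W .
\end{equation}
This is condition (Go) of \cite{DS3} at all scales. For $Z\in\Z$ let $d$ be the geodesic distance from $Z$ in $\M$, and let $\M_\rho=\{d<\rho\}$.

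\begin{theorem}[{\cite[Theorems~3.2, 5.1 and 6.2]{DS3}}]\label{finite order}
At each $Z\in\Z$ the frequency function of $N$ is defined and bounded near $\rho=0$. In particular there is $\Lambda_0<\infty$ such that, for all small $\rho$,
\begin{equation}\label{bounded frequency}
 \rho\int_{\M_\rho}(\rho-d)|DN|^2\leq\Lambda_0\int_{\M_\rho}|N|^2\quad\text{and}\quad\int_{\M_\rho}|N|^2>0 .
\end{equation}
Every $L^2_{\rm loc}$ limit of $L^2$-normalized rescalings of $N$ about $Z$ is locally Dirichlet energy minimizing.
\end{theorem}

These limits are the \emph{tangent functions} of $T$ at $Z$ relative to $\M$. In \cite{DS3} the base point lies above the origin, but the proofs use only that it is singular and satisfies \eqref{go}. They are applied at other base points in the same way in \cite[Part~1]{DSk} and \cite[Section~2.5]{KW4}.

\subsection{Three consequences}

\begin{lemma}\label{cover lemma}
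$\mathcal B$ is a countable union of sets, each of which is contained in $\Z$ after a translation, rotation and dilation that make Hypothesis~\ref{cm hypothesis} hold.
\end{lemma}

\begin{proof}
For $Z\in\mathcal B$ put $\lambda_Z(\rho)=\rho^{\beta/2-2}\mathbf E(T,\B_\rho(Z))$. This is positive because $Z$ is singular. It tends to $0$ with $\rho$ by \eqref{planar}, because at small scales $\mathbf E(T,\B_\rho(Z))\leq C_0\rho^{-n-2}\int_{\B_{4\rho}(Z)}\dist^2(X,Z+P_Z)\,d\|T\|$ \cite[Lemma~3.6]{KW1}. So there are arbitrarily small rational $t$, and rational $b>0$, with $\sup_{\rho\leq t}\lambda_Z(\rho)\leq2b\leq2\lambda_Z(t)$. Choose $t$ so small that Hypothesis~\ref{cm hypothesis} holds once $\B_t(Z)$ is mapped to $\B_{6\sqrt n}(0)$ by a suitable similarity.

Group the points according to $(t,b)$, and cover each group by countably many balls of radius $t/(12\sqrt n)$ centered in that group. Apply the similarity belonging to one of the centers. Each point $Z$ of the group in $\B_{1/2}(0)$ then satisfies $\mathbf E(T,\B_\rho(Z))\leq\mathbf m_0\rho^{2-\beta/2}$ for $\rho\leq1$. If \eqref{go} failed, Theorem~\ref{cm theorem}(c) would give $L\in\W_e\cup\W_h$ with $|\xi-x_L|<67\sqrt n\,\ell(L)$. By (d), $Z\in\B_{r_L}(p_L)$, so $L\notin\W_h$. Moreover
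\[
 \mathbf E(T,\B_{64r_L}(p_L))\leq2^n\mathbf E(T,\B_{65r_L}(Z))\leq C_e\mathbf m_0\ell(L)^{2-\beta/2},
\]
so $L\notin\W_e$. Hence \eqref{go} holds, $\xi\in\mathbf\Gamma$, and $Z\in\M$ by (a).
\end{proof}

From now on we assume Hypothesis~\ref{cm hypothesis}.

\begin{lemma}\label{error lemma}
Let $Z\in\Z$, $\rho\leq1/4$ and $J(\rho)=\int_{\M_{2\rho}}(|DN|^2+|N|^2)$. Then $|N|+\rho|DN|\leq C\rho^{1+\beta}$ on $\M_\rho$, the set $\spt T\cap\mathbf p^{-1}(\M_\rho)$ is within $C\rho^{1+\beta}$ of $\M$, and
\[
 J(\rho)\leq C\rho^{n+2-\beta/2},\qquad\|T-\G_N\|(\mathbf p^{-1}(\M_\rho))+\int_{\M_\rho}|N_a|\leq C\rho^\beta J(\rho).
\]
In particular the tangent plane $P_Z$ of $T$ at $Z$ is that of $\M$.
\end{lemma}

\begin{proof}
By \eqref{go}, a cube meeting $B_\rho(\xi)$ has $64\sqrt n\,\ell\leq\rho$. So everything follows from Theorem~\ref{cm theorem}(a),(b) once we show that the sum of $\ell^{n+2+2\beta}$ over these cubes is at most $CJ(\rho)$. Assign each such cube of $\W_n$ to a cube $L\in\W_e$ as in (c), and each of the others to itself. By comparing volumes, the cubes assigned to $L$ contribute at most $C\ell(L)^{n+2+2\beta}$. If there are any, then $64\sqrt n\,\ell(L)\leq\dist(\xi,L)\leq\rho+3\sqrt n\,\ell(L)$, so $\M_L\subset\M_{2\rho}$. Now sum the inequality in (c).
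\end{proof}

\begin{lemma}\label{doubling lemma}
$\Z=\bigcup_{\Lambda\in\mathbb N}\Z_\Lambda$, where $\Z_\Lambda$ is the set of $Z\in\Z$ such that
\begin{equation}\label{doubling}
 0<\int_{\M_{4\rho}}(\rho^2|DN|^2+|N|^2)\leq\Lambda\int_{\M_\rho}|N|^2\qquad\text{for all }\rho\leq1/(8\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
Put $f(\rho)=\int_{\M_\rho}|N|^2$ and $\chi=(\epsilon\rho-|d-(1-\epsilon)\rho|)_+$, where $\epsilon<1/4$. Apply the divergence theorem to $|N|^2\chi\nabla d$. Since $\chi|\Delta d|\leq C\epsilon$ and $\chi^2\leq\epsilon\rho(\rho-d)_+$, the Cauchy--Schwarz inequality and \eqref{bounded frequency} give
\[
 f(\rho)-f((1-\epsilon)\rho)\leq f((1-\epsilon)\rho)+\big(C\epsilon+2\sqrt{\epsilon\Lambda_0}\big)f(\rho).
\]
Thus $f(\rho)\leq4f((1-\epsilon)\rho)$ for a fixed small $\epsilon$ and all small $\rho$. Iterate this, and use \eqref{bounded frequency} at radius $8\rho$.
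\end{proof}

\section{Almost minimality of the normal approximation, and monotonicity formulae}\label{almost min}

Fix $\Lambda$. In this section and in Section~\ref{decay section}, ``for small $\rho$'' is meant uniformly in $Z\in\Z_\Lambda$.

Near $Z$, parameterize $\M$ by $\Phi_Z(x)=Z+x+\psi_Z(x)$, where $x\in P_Z$ and $\psi_Z(x)\in P_Z^\perp$. Choose linear isometries $\iota_Z(x)$ from $P_Z^\perp$ onto the normal space at $\Phi_Z(x)$, with $\iota_Z(0)$ the identity and $|D\iota_Z|\leq C$. The average-free part of $N$ in this chart is
\[
 u(x)=u_Z(x)=\sum_l\big\llbracket\iota_Z(x)^{-1}(N_l-N_a)(\Phi_Z(x))\big\rrbracket .
\]
We put $H(\rho)=H_Z(\rho)=\int_{B_\rho}|u|^2$ and $\gamma=\beta/(n+2)$.

\begin{definition}
For $u:B_1\to\Aq(\R^m)$ let $\mathcal E(u)=\int_{B_1}(|Du|^2+|u|^2)$. A Lipschitz function $u$ with $u(0)=q\llbracket0\rrbracket$ is \emph{$\delta$-minimizing} if
\[
 \int_{B_1}|Du|^2\leq\int_{B_1}|Dv|^2+\delta\,\mathcal E(u)
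\]
whenever $v=u$ on $\partial B_1$ and $\Lip v\leq\delta^{-1}\Lip u$.
\end{definition}

This property is preserved when $u$ is multiplied by a constant.

\begin{proposition}\label{almost min prop}
For $Z\in\Z_\Lambda$ and small $\rho$, the function $u(\rho\,\cdot)$ is $\rho^\gamma$-minimizing, and
\begin{gather}
 \int_{B_\rho}\rho^2|Du|^2+\int_{\M_{4\rho}}(\rho^2|DN|^2+|N|^2)\leq CH(\rho),\label{energy bound}\\
 \rho^2\|T-\G_N\|(\mathbf p^{-1}(\M_{2\rho}))+\int_{\M_{2\rho}}|N_a|^2\leq C\rho^{3\gamma}H(\rho).\label{error bound}
\end{gather}
\end{proposition}

\begin{proof}
Lemma~\ref{error lemma} gives $\rho^{-n}\int_{\M_{2\rho}}|N_a|\leq C\rho^{3\beta/4}(\rho^{2-n}J(2\rho))^{1/2}$. By \eqref{Nash} and \eqref{doubling},
\[
 \int_{\M_{2\rho}}|N_a|^2\leq C\rho^{3\gamma}\int_{\M_\rho}|N|^2 .
\]
Since $\M_\rho\subset\Phi_Z(B_\rho)\subset\M_{2\rho}$, it follows that $\int_{\M_\rho}|N|^2\leq2H(\rho)$ for small $\rho$. Now \eqref{energy bound} and \eqref{error bound} follow from \eqref{doubling} and Lemma~\ref{error lemma}.

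Let $v=u$ on $\partial B_\rho$, with $\Lip v\leq\rho^{-\gamma}\Lip(u|_{B_\rho})\leq\rho^{\beta/2}$. We may assume that $v$ is average-free, since subtracting the average increases neither the energy nor the Lipschitz constant. We may also assume that $\int_{B_\rho}|Dv|^2\leq\int_{B_\rho}|Du|^2$. The Poincar\'e inequality for $|v|-|u|$ then gives $\int_{B_\rho}(\rho^2|Dv|^2+|v|^2)\leq CH(\rho)$.

On $\Omega=\Phi_Z(B_\rho)$ define the normal section $V=N_a+(\iota_Zv)\circ\Phi_Z^{-1}$. It agrees with $N$ on $\partial\Omega$, so $T-\G_{N|_\Omega}+\G_V$ is a competitor for $T$. Therefore
\[
 \mathbf M(\G_{N|_\Omega})\leq\mathbf M(\G_V)+2\|T-\G_N\|(\mathbf p^{-1}(\Omega)).
\]
The expansion of the area \cite[Theorem~3.2]{DS15} states that
\[
 \mathbf M(\G_V)=\int_\Omega\Big(q-q\,H_\M\cdot V_a+\tfrac12|DV|^2+O(|V|^2+|DV|^4)\Big),
\]
and likewise for $N$, where $H_\M$ is the mean curvature. Because $V_a=N_a$, the mean curvature terms cancel. The remainders are at most $C\rho^{\beta-2}H(\rho)$. Finally,
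\[
 \int_\Omega|DV|^2=q\int_\Omega|DN_a|^2+\int_{B_\rho}|Dv|^2+O(\rho^{-1}H(\rho)),
\]
and likewise for $N$ and $u$. Hence $\int_{B_\rho}|Du|^2\leq\int_{B_\rho}|Dv|^2+C\rho^{3\gamma-2}H(\rho)$, which suffices for small $\rho$.
\end{proof}

\begin{lemma}\label{variation lemma}
Let $u$ be $\delta$-minimizing with $\delta\leq1/16$. Let $\chi$ be a function and $Y$ a vector field on $B_1$, both $2$-Lipschitz and zero on $\partial B_1$. Then
\[
 \Big|\int\chi|Du|^2+\langle u,\nabla\chi\cdot Du\rangle\Big|+\Big|\int|Du|^2\operatorname{div}Y-2\sum_{i,j}\langle D_iu,D_ju\rangle D_iY^j\Big|\leq C_0\delta^{1/2}\mathcal E(u).
\]
\end{lemma}

\begin{proof}
Call the two integrals $I_1$ and $I_2$. For $|t|\leq1/4$, the energies of $(1+t\chi)u$ and $u\circ(\mathrm{id}+tY)^{-1}$ exceed that of $u$ by $2tI_1+O(t^2\mathcal E(u))$ and $tI_2+O(t^2\mathcal E(u))$ respectively. Both functions have Lipschitz constant at most $2\Lip u$. Take $t=\pm\delta^{1/2}$.
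\end{proof}

\begin{proposition}\label{monotonicity prop}
For each $Z\in\Z_\Lambda$ there is $\alpha=\alpha(Z)\in[1,C]$ such that $H(t\rho)/H(\rho)\to t^{n+2\alpha}$ for each $t>0$ and $H(\rho)=\rho^{n+2\alpha+o(1)}$ as $\rho\to0$. For small $\rho$ and $t\leq1$,
\begin{equation}\label{growth}
 H(t\rho)\leq2t^{n+2\alpha}H(\rho),\qquad H(\rho)\leq C\rho^{n+2\alpha}.
\end{equation}
Define the Weiss energy and the homogeneity defect by
\begin{align*}
 W_Z(\rho)&=\rho^{-n-2\alpha}\int_{B_\rho}\big(\tfrac12(\rho^2-|x|^2)|Du|^2-\alpha|u|^2\big),\\
 e_Z(\rho)&=\rho^{-n-2\alpha}\int_{B_\rho}|x\cdot Du-\alpha u|^2 .
\end{align*}
Then, for small $\rho$,
\begin{equation}\label{Weiss}
 2\int_0^\rho e_Z(t)\,\frac{dt}t\leq W_Z(\rho)+C\rho^{\gamma/2}\leq C .
\end{equation}
\end{proposition}

\begin{proof}
Let $D(\rho)$, $K(\rho)$ and $R(\rho)$ be the integrals over $B_\rho$ of $\chi|Du|^2$, $\langle u,x\cdot Du\rangle$ and $|x\cdot Du|^2$, where $\chi=\frac12(\rho^2-|x|^2)$. Direct differentiation gives $\rho H'=nH+2K$ and $\rho D'=2D+\int_{B_\rho}|x|^2|Du|^2$. Apply Lemma~\ref{variation lemma}, rescaled, with this $\chi$ and $Y=\chi x$. By \eqref{energy bound} we obtain
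\[
 K=D+O(\rho^{\gamma/2}H),\qquad\rho D'=nD+2R+O(\rho^{\gamma/2}H),
\]
and $D,|K|\leq CH$. Since $K^2\leq RH$, the frequency $I=D/H$ satisfies
\[
 \rho I'=2(RH-K^2)/H^2+O(\rho^{\gamma/2})\geq-C\rho^{\gamma/2}.
\]
So $\alpha=I(0^+)\leq C$ exists and $I\geq\alpha-C\rho^{\gamma/2}$. The statements on $H$ follow by integrating $\rho H'/H=n+2I+O(\rho^{\gamma/2})$, and $\alpha\geq1$ because $u$ is Lipschitz. Next, $W_Z=\rho^{-n-2\alpha}H\,(I-\alpha)$ is bounded and tends to $0$ with $\rho$. The same identities give
\[
 \rho W_Z'=2\rho^{-n-2\alpha}(R-2\alpha K+\alpha^2H)+O(\rho^{\gamma/2})=2e_Z+O(\rho^{\gamma/2}).
\]
Integrating proves \eqref{Weiss}.
\end{proof}

By \eqref{energy bound} and Proposition~\ref{monotonicity prop}, the functions $u(\rho\,\cdot)/\|u\|_\rho$ are bounded in $W^{1,2}_{\rm loc}$ as $\rho\to0$. By \eqref{error bound}, their subsequential $L^2_{\rm loc}$ limits are the tangent functions at $Z$. Each satisfies $\|\varphi\|_t=t^{\alpha(Z)}$, so (D1)--(D3) apply to it.

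\section{Bounding the Weiss energy by the defects of homogeneity and of translation invariance}\label{estimate section}

This section concerns only multi-valued functions on the unit ball. Fix $\alpha\geq1$.

\begin{theorem}\label{main estimate}
There is $\delta_0=\delta_0(n,m,q,\alpha)>0$ such that the following holds. If $u$ is $\delta$-minimizing with $\delta\leq\delta_0$, and $S\subset\R^n$ is any $(n-2)$-dimensional subspace, then
\begin{multline*}
 \int_{B_{1/2}}\big(\tfrac12(\tfrac14-|x|^2)|Du|^2-\alpha|u|^2\big)\\
 \leq C_0\int_{B_1}\big(|x\cdot Du-\alpha u|^2+|D_Su|^2\big)+C_0\delta^{1/(n+1)}\mathcal E(u).
\end{multline*}
\end{theorem}

Use coordinates $x=(re^{i\theta},y)$ with $S=\{r=0\}$, so that $D_S=D_y$. For Lipschitz $g:\mathbb S^1\to\Aq(\R^m)$ put
\[
 F(g)=\int_{\mathbb S^1}\big(|g'|^2-\alpha^2|g|^2\big),\qquad F_+=\max\{F,0\}.
\]
The proof, given at the end of the section, reduces the theorem to a bound for $F_+$ on the circles around $S$. On one circle it is easy to decrease $F$ when it is positive (Lemma~\ref{circle lemma}). We cannot do this on all circles at once, because the construction does not depend continuously on the circle. Instead we first reparameterize the family of circles so that a whole box of them carries the same function (Lemma~\ref{collapse lemma}).

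\subsection{Decreasing $F$ on one circle}

\begin{lemma}\label{circle lemma}
For each Lipschitz $g$ there are a number $p\geq F_+(g)$ and a Lipschitz family $(g^\lambda)_{0\leq\lambda\leq1}$ with $g^0=g$ such that
\[
 F(g^\lambda)\leq F(g)-\lambda p,\qquad\int_{\mathbb S^1}|\partial_\lambda g^\lambda|^2\leq C_0p .
\]
The supremum and the Lipschitz constant of $(\lambda,\theta)\mapsto g^\lambda(\theta)$ are at most $C_0(\sup|g|+\Lip g)$.
\end{lemma}

\begin{proof}
Take a Lipschitz selection of $g$ on $[0,2\pi]$ \cite[Proposition~1.2]{DS11} and continue it. This gives $g=\sum_l\llbracket g_l\rrbracket$ with Lipschitz functions $g_l:\R\to\R^m$ that are permuted by the shift $\theta\mapsto\theta+2\pi$. In particular they have period $2\pi q!$. Let $g_l^+$ be obtained from $g_l$ by deleting the finitely many Fourier modes $e^{ik\theta/q!}$ with $|k|/q!\leq\alpha$. The shift permutes the $g_l^+$ in the same way, so $g^\lambda=\sum_l\llbracket g_l-\lambda g_l^+\rrbracket$ and $g^+=\sum_l\llbracket g_l^+\rrbracket$ are defined on $\mathbb S^1$.

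Put $p=F(g^+)$, and apply Parseval's identity on $[0,2\pi q!]$. It gives $F(g)\leq p$ and $F(g^\lambda)=F(g)-(2\lambda-\lambda^2)p$. It also gives $p\geq(\alpha_+^2-\alpha^2)\int|g^+|^2$, where $\alpha_+$ is the least multiple of $1/q!$ exceeding $\alpha$. The deleted part of $g_l$ has $C^1$ norm at most $C_0\sup|g|$, which proves the last claim.
\end{proof}

\subsection{Collapsing a cube}

Let $I=[0,1]^{n-1}$ and $I'=[\frac14,\frac34]^{n-1}$.

\begin{lemma}\label{collapse lemma}
There are $C_0$-Lipschitz maps $\Psi_a:I\to I$, depending continuously on $a\in I$ and equal to the identity on $\partial I$, such that:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\int_I\int_If(\Psi_a(t))\,dt\,da=\int_If$ for every bounded Borel function $f$;
\item if $a\in I'$, then $\Psi_a\equiv a$ on the cube $I_a=\frac12(a+I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda\in[0,\frac12]$ and $b\in[0,1]$, consider the map of $[0,1]$ given by
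\[
 t\longmapsto\operatorname{median}\Big\{\frac{t-\lambda}{1-\lambda},\ b,\ \frac t{1-\lambda}\Big\}.
\]
It fixes $0$ and $1$, and it is the identity if $\lambda=0$. It equals $b$ on the interval $(1-\lambda)b+[0,\lambda]$ and has slope $1/(1-\lambda)$ elsewhere. So it pushes $dt$ forward to $(1-\lambda)\,dt+\lambda\delta_b$, and the mean of this measure over $b$ is $dt$.

Let $\Psi^i_b:I\to I$ apply this map to the coordinate $t_i$, with $\lambda$ the minimum of $\frac12$ and the numbers $4t_j$, $4(1-t_j)$ for $j\neq i$. Then $\Psi_b^i$ is $C_0$-Lipschitz and fixes $\partial I$. Since $\lambda$ does not depend on $t_i$, it preserves Lebesgue measure on average over $b$. Hence $\Psi_a=\Psi^{n-1}_{a_{n-1}}\circ\dots\circ\Psi^1_{a_1}$ satisfies (a). If $a\in I'$ and $t\in I_a$, all coordinates stay in $[\frac18,\frac78]$. So $\lambda=\frac12$ at every stage, and each $t_i$ is sent to $a_i$.
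\end{proof}

\subsection{The estimate on a solid torus}

For $\sigma>0$ and $y_0\in S$, let $Q$ be the cube $(\sigma,y_0)+\frac\sigma{2n}I$ in the variables $(r,y)$. Let $A=\{(re^{i\theta},y):(r,y)\in Q\}$ be the corresponding solid torus. Parameterize $Q$ by $t\in I$ so that $r^{2\alpha}$ is an affine function of $t_1$ and $y$ is an affine function of the other coordinates. Then $r^{2\alpha-1}dr\,dy$ is $\sigma^{n+2\alpha-2}dt$ times a constant depending only on $n$ and $\alpha$, and $r|D_{r,y}|$ is comparable to $|D_t|$. Let $Q'\subset Q$ correspond to $I'$.

\begin{lemma}\label{torus lemma}
Let $u$ be as in Theorem~\ref{main estimate}, $A\subset B_1$ and $\sigma\geq\delta^{1/2}$. Then
\[
 \int_{Q'}F_+(u(r\,\cdot,y))\,r\,dr\,dy\leq C_0\int_A\big(|r\partial_ru-\alpha u|^2+|D_yu|^2\big)+C_0\delta\,\mathcal E(u).
\]
\end{lemma}

\begin{proof}
Regard $w=r^{-\alpha}u$ as a function of $(t,\theta)\in I\times\mathbb S^1$. Its supremum and Lipschitz constant are at most $C_0\sigma^{-\alpha}\Lip u$. Let $z$ be any function with bounds of the same form which equals $w$ on $\partial I\times\mathbb S^1$. Put $v=r^\alpha z$ in $A$ and $v=u$ elsewhere. Then $\Lip v\leq C_0\sigma^{-1}\Lip u\leq\delta^{-1}\Lip u$ if $\delta_0$ is small. In $A$,
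\[
 r|Dv|^2=r^{2\alpha+1}|D_{r,y}z|^2+r^{2\alpha-1}\big(|\partial_\theta z|^2-\alpha^2|z|^2\big)+\alpha\,\partial_r(r^{2\alpha}|z|^2).
\]
The integral of the last term depends only on boundary values. Put $f(t)=F(w(t,\cdot))$ and $\delta'=\sigma^{2-n-2\alpha}\delta\,\mathcal E(u)$. Comparing $u$ with $v$ gives
\begin{equation}\label{comparison}
 \int_If\leq\int_IF(z(t,\cdot))\,dt+C_0\int_{I\times\mathbb S^1}|D_tz|^2+C_0\delta' .
\end{equation}

For $a\in I$ take $z(t,\theta)=w(\Psi_a(t),\theta)$. If $a\in I'$, then $z(t,\cdot)$ is the fixed function $g=w(a,\cdot)$ for all $t\in I_a$. In that case we replace it on $I_a$ by $g^{\lambda(t)}$ from Lemma~\ref{circle lemma}, where $\lambda(t)=\epsilon\dist(t,\partial I_a)$. The replacement changes the right side of \eqref{comparison} by at most $(-\epsilon/C_0+C_0\epsilon^2)p$. For a fixed small $\epsilon$ this is at most $-f_+(a)/C_0$.

Put $k(t)=\int_{\mathbb S^1}|D_tw(t,\cdot)|^2$. By Lemma~\ref{collapse lemma}(a), $w$ is differentiable at $(\Psi_a(t),\theta)$ for a.e.\ $(a,t,\theta)$, so the chain rule applies. For a.e.\ $a\in I$ we conclude that
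\[
 C_0^{-1}\mathbf 1_{I'}(a)f_+(a)\leq\int_If\circ\Psi_a-\int_If+C_0\int_Ik\circ\Psi_a+C_0\delta' .
\]
Integrate over $a\in I$. By Lemma~\ref{collapse lemma}(a) the first two terms on the right cancel, leaving $\int_{I'}f_+\leq C_0\int_Ik+C_0\delta'$. Multiply by $\sigma^{n+2\alpha}$ and use $r^{\alpha+1}\partial_rw=r\partial_ru-\alpha u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main estimate}]
\emph{Step 1. Reduction to circles.} Apply Lemma~\ref{variation lemma} with $\chi=\frac12(\frac14-|x|^2)_+$ and $Y=\chi\,r\partial_r$. On $B_{1/2}$ the first integrand there is $\chi|Du|^2-\langle u,x\cdot Du\rangle$. The second is
\begin{multline*}
 (2\chi-r^2)|Du|^2-2\chi(|Du|^2-|D_yu|^2)+2\langle x\cdot Du,r\partial_ru\rangle\\
 =(2\chi-r^2)|D_yu|^2+|x\cdot Du|^2-|y\cdot D_yu|^2-|\partial_\theta u|^2 .
\end{multline*}
Adding $2\alpha$ times the first to the second and completing the square, we get
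\begin{multline}\label{Simon identity}
 2\alpha\int_{B_{1/2}}(\chi|Du|^2-\alpha|u|^2)=\int_{B_{1/2}}\big(|\partial_\theta u|^2-\alpha^2|u|^2\big)-\int_{B_{1/2}}|x\cdot Du-\alpha u|^2\\
 +\int_{B_{1/2}}\big((r^2-2\chi)|D_yu|^2+|y\cdot D_yu|^2\big)+O(\delta^{1/2}\mathcal E(u)).
\end{multline}
It remains to bound the first integral on the right, which equals $\int F(u(r\,\cdot,y))\,r\,dr\,dy$.

\emph{Step 2. Summing over tori.} Let $\sigma_0=\delta^{1/(n+1)}\geq\delta^{1/2}$. Since $|\partial_\theta u|\leq r|Du|$, the region $\{r<2\sigma_0\}$ contributes at most $4\sigma_0^2\mathcal E(u)$. Cover the rest of $\{r^2+|y|^2<\frac14\}$ by sets $Q'$ that meet it, in such a way that the cubes $Q$ have overlap at most $C_0$ (a Whitney covering). These cubes have $\sigma_0\leq\sigma\leq\frac12$, so $A\subset B_1$, and there are at most $C_0\sigma_0^{1-n}$ of them. Sum Lemma~\ref{torus lemma} over them, using $|r\partial_ru-\alpha u|\leq|x\cdot Du-\alpha u|+|D_yu|$ and $\sigma_0^{1-n}\delta=\sigma_0^2$.
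\end{proof}

\section{Decay of the Weiss energy and uniqueness of tangent functions}\label{decay section}

Let $s$ be as in Theorem~\ref{main theorem}. The aim of this section is the following result.

\begin{theorem}\label{decay theorem}
For $\mathcal H^s$-a.e.\ $Z\in\Z$ there is a unique tangent function, and it is cylindrical. A positive multiple $\varphi$ of it satisfies $\|\mathcal G(u_Z,\varphi)\|_\rho=O(\rho^{\alpha+\mu})$, where $\alpha=\alpha(Z)$ and $\mu=\mu(n,m,q,s,\alpha)>0$.
\end{theorem}

By an $(n-3)$-plane we mean an affine plane of that dimension in $\R^{n+m}$, or the empty set if $n=2$. A set is \emph{$\tau$-thin at scale $\rho$} if each of its subsets of diameter at most $\rho$ lies within distance $\tau\rho$ of some $(n-3)$-plane.

\subsection{Counting scales}

\begin{lemma}\label{counting lemma}
There are $\tau\in(0,\frac18]$ and $\epsilon>0$, depending only on $n,m,s$, with the following property. Let $E\subset\R^{n+m}$ be bounded, and let $E_i\subset E$ be $\tau$-thin at scale $\tau^i$ for all large $i$. Then $\mathcal H^s$-a.e.\ $Z\in E$ satisfies $\#\{i<j:Z\notin E_i\}\geq\epsilon j$ for all large $j$.
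\end{lemma}

\begin{proof}
If $n=2$, then $E_i$ is eventually empty. Let $n\geq3$. A set of diameter at most $\tau^i$ is a union of $C_0\tau^{-n-m}$ sets of diameter at most $\tau^{i+1}$. If it lies in $E_i$ and $i$ is large, $C_0\tau^{3-n}$ such sets suffice. There are at most $2^j$ possibilities for $\{i<j:Z\notin E_i\}$. So the points for which this set has fewer than $\epsilon j$ elements are covered by $O((2C_0\tau^{3-n-(n+m)\epsilon})^j)$ sets of diameter at most $\tau^j$.

Take $(n+m)\epsilon=(s-n+3)/2$, and then $\tau$ with $2C_0\tau^{(s-n+3)/2}\leq\frac12$. The $s$-th powers of the diameters then sum to $O(2^{-j})$. Hence the points that are covered for infinitely many $j$ form an $\mathcal H^s$-null set.
\end{proof}

We fix this $\tau$. The next lemma is Almgren's stratification argument.

\begin{lemma}\label{stratification lemma}
At $\mathcal H^s$-a.e.\ $Z\in\Z_\Lambda$ some tangent function is cylindrical.
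\end{lemma}

\begin{proof}
We may assume $n\geq3$. Suppose that no tangent function at $Z$ is cylindrical, and let $\alpha=\alpha(Z)$. We claim that for some $k\in\mathbb N$ and all $\rho\leq1/k$, the set
\[
 \{Z'\in\Z_\Lambda:|Z'-Z|\leq\rho,\ \alpha(Z')\geq\alpha-1/k\}
\]
lies within $\tau\rho$ of an $(n-3)$-plane. Otherwise choose for each $k$ a radius $\rho_k$ at which this fails. Along a subsequence these radii give a tangent function $\varphi$, whose spine lies in an $(n-3)$-dimensional subspace $L$. Choose $Z_k$ in the above set with $\dist(Z_k,Z+L)>\tau\rho_k$. We may assume that $(Z_k-Z)/\rho_k\to\xi\in P_Z\setminus L$. By \eqref{growth}, for $t\leq1$,
\[
 H_{Z_k}(t\rho_k)\leq2t^{n+2\alpha-2/k}H_{Z_k}(\rho_k)\leq Ct^{n+2\alpha-2/k}H_Z(3\rho_k).
\]
Dividing by $H_Z(\rho_k)$ and letting $k\to\infty$ gives $\int_{B_t(\xi)}|\varphi|^2\leq Ct^{n+2\alpha}$. This contradicts (D2) and proves the claim.

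Group the points $Z$ according to $k$ and the integer part of $k\alpha(Z)$. Each group is $\tau$-thin at all small scales, so it is $\mathcal H^s$-null by Lemma~\ref{counting lemma} with $E_i=E$.
\end{proof}

\subsection{Points of slow decay}

Fix $\Lambda$ and $\alpha$, and let $\Sigma=\{Z\in\Z_\Lambda:\alpha(Z)=\alpha\}$. For $Z\in\Sigma$ put
\[
 \omega_Z(\rho)=\rho^\varsigma+\int_0^\rho e_Z(t)\,\frac{dt}t,\qquad\varsigma=\frac\gamma{2(n+1)} .
\]
This is positive and increasing, and it is bounded on $\Sigma$ by \eqref{Weiss}. The term $\rho^\varsigma$ absorbs all errors that depend on $T$ and $\Lambda$. Since $\rho^{n+2\alpha}e_Z(\rho)$ is non-decreasing,
\begin{equation}\label{drop}
 e_Z(2\rho)+e_Z(4\rho)+\rho^\varsigma\leq C_0\big(\omega_Z(8\rho)-\omega_Z(\rho)\big).
\end{equation}

\begin{lemma}\label{slow lemma}
There is $\eta=\eta(n,m,q,s,\alpha)>0$ such that, for small $\rho$, the set
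\[
 \Sigma_\rho=\{Z\in\Sigma:\omega_Z(8\rho)\leq(1+\eta)\,\omega_Z(\rho)\}
\]
is $\tau$-thin at scale $\rho$.
\end{lemma}

\begin{proof}
Let $E\subset\Sigma_\rho$ be non-empty, with diameter at most $\rho$. Choose $Z\in E$ such that $\omega=\omega_Z(\rho)$ is at least $\frac12\sup_{Z'\in E}\omega_{Z'}(\rho)$. By \eqref{drop},
\begin{equation}\label{small defect}
 e_{Z'}(2\rho)+e_{Z'}(4\rho)+\rho^\varsigma\leq C_0\eta\,\omega\qquad\text{for all }Z'\in E.
\end{equation}
Consider the quadratic form $\mathcal Q(\xi)=\rho^{-n-2\alpha}\int_{B_{2\rho}}|\xi\cdot Du_Z|^2$ on $P_Z$, with eigenvalues $\lambda_1\leq\dots\leq\lambda_n$.

\emph{Step 1. $\mathcal Q$ is small in the directions of $E$.} Let $Z'=\Phi_Z(\xi)\in E$. The change of chart $\Xi=\Phi_{Z'}^{-1}\circ\Phi_Z$ maps $B_{2\rho}$ into $B_{4\rho}$, has Jacobian at least $\frac12$, is bounded in $C^2$, and vanishes at $\xi$. So $D\Xi(x)(x-\xi)=\Xi(x)+O(\rho^2)$. Moreover $u_Z$ is $u_{Z'}\circ\Xi$ followed by a linear isometry that is $C$-Lipschitz in $x$. By the chain rule, \eqref{energy bound} and \eqref{growth},
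\[
 \rho^{-n-2\alpha}\int_{B_{2\rho}}|(x-\xi)\cdot Du_Z-\alpha u_Z|^2\leq4e_{Z'}(4\rho)+C\rho^2 .
\]
Now $\xi\cdot Du_Z$ is the difference of $x\cdot Du_Z-\alpha u_Z$ and $(x-\xi)\cdot Du_Z-\alpha u_Z$. Hence \eqref{small defect} gives $\mathcal Q(\xi)\leq C_0\eta\,\omega$ for small $\rho$.

\emph{Step 2. $\mathcal Q$ has at most $n-3$ small eigenvalues.} Apply Theorem~\ref{main estimate} to $\rho^{-\alpha}u_Z(2\rho\,\cdot)$, with $S$ spanned by the first $n-2$ eigenvectors. This function is $(2\rho)^\gamma$-minimizing and has $\mathcal E\leq C$. With \eqref{Weiss} and \eqref{small defect} we get, for small $\rho$,
\[
 \omega\leq\tfrac12W_Z(\rho)+2\rho^\varsigma\leq C_0\eta\,\omega+C_0\rho^2(\lambda_1+\dots+\lambda_{n-2}).
\]
Take $\eta$ small. If $n=2$ this is impossible, so $\Sigma_\rho$ is empty. If $n\geq3$ it gives $\omega\leq C_0\rho^2\lambda_{n-2}$.

Let $L$ be spanned by the first $n-3$ eigenvectors, so that $\mathcal Q(\xi)\geq\lambda_{n-2}\dist^2(\xi,L)$. The two steps show that every $Z'\in E$ is within $C_0\eta^{1/2}\rho+C\rho^2$ of $Z+L$. This is at most $\tau\rho$ if $\eta$ and $\rho$ are small.
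\end{proof}

\begin{proof}[Proof of Theorem~\ref{decay theorem}]
By Lemmas~\ref{doubling lemma} and~\ref{stratification lemma} and (D3), $\mathcal H^s$-a.e.\ $Z\in\Z$ has a cylindrical tangent function and lies in one of countably many sets $\Sigma$. Apply Lemma~\ref{counting lemma} with $E=\Sigma$ and $E_i=\Sigma_{\tau^i}$ for large $i$. If $Z\notin E_i$, then $\omega_Z(\tau^i)\leq(1+\eta)^{-1}\omega_Z(\tau^{i-1})$. So at $\mathcal H^s$-a.e.\ $Z\in\Sigma$ we have $\omega_Z(\tau^j)=O((1+\eta)^{-\epsilon j})$. By \eqref{drop}, $e_Z(\rho)=O(\rho^{2\mu})$, where $\mu$ is defined by $\tau^{2\mu}=(1+\eta)^{-\epsilon}$.

Put $u_\rho=\rho^{-\alpha}u_Z(\rho\,\cdot)$. Differentiating in $\rho$ and using Minkowski's inequality,
\[
 \|\mathcal G(u_\rho,u_{\rho'})\|_{L^2(B_1)}\leq\int_{\rho'}^\rho e_Z(t)^{1/2}\,\frac{dt}t=O(\rho^\mu)\qquad\text{for }\rho'<\rho .
\]
So $u_\rho$ converges at this rate to an $\alpha$-homogeneous function $\varphi$. If $\varphi$ were zero, we would have $H(\rho)=O(\rho^{n+2\alpha+2\mu})$, contrary to Proposition~\ref{monotonicity prop}. Hence $\varphi/\|\varphi\|_1$ is the only tangent function, and so it is cylindrical.
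\end{proof}

\section{Proof of the main theorem}\label{final section}

By Lemma~\ref{cover lemma}, it is enough to prove the conclusions of Theorem~\ref{main theorem} at a point $Z\in\mathcal B\cap\Z$ where Theorem~\ref{decay theorem} holds. Take $\alpha$ and $\varphi$ from that theorem, and let $\psi=\psi_Z$ and $\Phi=\Phi_Z$. Move $Z$ to $0$ and write $P=P_Z$. Decrease $\mu$ so that $\mu\leq\min\{\gamma,1/(2q)\}$. Constants $C$ may now depend on $Z$; in (iv) and (v) they are removed at the end by halving $\mu$. Conclusions (i)--(iii) follow from the construction and (D3), except for the inequality $\alpha\geq2$, which is proved in Step~1.

\medskip\noindent\emph{Step 1. Passing from $N$ to $T$: conclusion} (iv).
The points of the graph of $N$ and of the model are
\[
 X_l(x)=\Phi(x)+N_l(\Phi(x)),\qquad Y_l(x)=\Phi(x)+\varphi_l(x).
\]
Order them at each $x$ so that $\sum_l|X_l-Y_l|^2$ is least. Theorem~\ref{decay theorem}, \eqref{error bound}, \eqref{growth} and $|\iota_Z(x)-\mathrm{id}|\leq C|x|$ give
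\begin{equation}\label{closeness}
 \int_{B_\rho}\sum_l|X_l-Y_l|^2+\rho^2\|T-\G_N\|(\mathbf p^{-1}(\M_{2\rho}))\leq C\rho^{n+2\alpha+2\mu}.
\end{equation}
For a closed set $E$ containing $0$, define $a_E(\rho),\bar a_E(\rho)\geq0$ by
\[
 a_E(\rho)^2=\rho^{-n}\int_{\B_\rho(0)}\dist^2(X,E)\,d\|T\|,\qquad\bar a_E(\rho)^2=\rho^{-n}\int_{B_\rho}\sum_l\dist^2(Y_l,E).
\]
The function $\dist(\cdot,E)$ is $1$-Lipschitz and at most $\rho$ on $\B_\rho(0)$. So \eqref{closeness} and the area formula for $\G_N$ give
\begin{equation}\label{transfer}
 a_E(\rho)\leq C\bar a_E(2\rho)+C\rho^{\alpha+\mu},\qquad\bar a_E(\rho)\leq Ca_E(2\rho)+C\rho^{\alpha+\mu}.
\end{equation}
Since $\spt T\cap\mathbf C_\rho\subset\B_{2\rho}(0)$ for small $\rho$, the choices $E=\graph(\psi+\varphi)$ and $E=\spt T$ prove \eqref{asymptotic}. For $E=P$ we have $\bar a_P(\rho)^2=q\|\psi\|_\rho^2+\|\varphi\|_1^2\rho^{2\alpha}$. Hence \eqref{planar} and \eqref{transfer} give
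\begin{equation}\label{order}
 \|\psi\|_\rho+\rho^\alpha=\rho^{\nu+o(1)},
\end{equation}
and in particular $\alpha\geq\nu\geq2$.

Next we record the following fact.
\begin{itemize}
\item[($*$)] If $\psi'$ is Lipschitz and $\rho^{-\alpha}(\psi-\psi')(\rho\,\cdot)\to b$ in $L^2_{\rm loc}$, then \eqref{multiplicities} holds with $\psi'$ and $\varphi+b$ in place of $\psi$ and $\varphi$.
\end{itemize}
Indeed, by \eqref{closeness} we may replace $T$ by $\G_N$ and use the area formula. By Lemma~\ref{error lemma} the Jacobians tend to $1$ and $X_l(\rho x)/\rho\to x$, locally uniformly. The height of $X_l$ over the graph of $\psi'$ is $\psi-\psi'+\varphi_l+O(|X_l-Y_l|)$, so ($*$) follows from \eqref{closeness}. Taking $\psi'=\psi$ completes the proof of (iv).

\medskip\noindent\emph{Step 2. The leading term of $\psi$: conclusion} (v).
The tilt of a sheet of $\G_N$ relative to $P$ bounds $|D\psi|$, up to a constant factor and a multiple of $|DN|$. The tilt estimate \cite[Lemma~22.2]{Sim83} and \eqref{planar}, together with \eqref{energy bound}, \eqref{closeness} and $\alpha\geq\nu$, therefore give
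\begin{equation}\label{tilt}
 \int_{B_\rho}|D\psi|^2+\int_{\M_{2\rho}}|DN|^2+\|T-\G_N\|(\mathbf p^{-1}(\M_{2\rho}))\leq\rho^{n+2\nu-2-o(1)}.
\end{equation}
Fix a unit vector $\mathbf e\in P^\perp$ and put $f=\mathbf e\cdot(\psi+N_a\circ\Phi)$. For $\zeta\in C_c^1(B_\rho)$, the vector field $\zeta(\Phi^{-1}(\mathbf p(X)))\,\mathbf e$ moves each point $X_l(x)$ with velocity $\zeta(x)\mathbf e$. The corresponding first variation of the area of $\G_N$ is
\[
 \int_{B_\rho}\Big(q\,Df\cdot D\zeta+O\big((|D\psi|^2+|D(N\circ\Phi)|^2)|D\zeta|\big)\Big),
\]
while that of $T$ is zero. Let $f_\rho=\rho^{-\nu}f(\rho\,\cdot)$. By \eqref{order}, \eqref{tilt} and $\nu\geq2$,
\[
 \|f_\rho\|_{W^{1,2}(B_1)}\leq\rho^{-o(1)},\qquad\Big|\int_{B_1}Df_\rho\cdot D\zeta\Big|\leq\rho^{1-o(1)}\sup|D\zeta|
\]
for $\zeta\in C^1_c(B_1)$, and so for all Lipschitz $\zeta$ vanishing on $\partial B_1$.

Let $k$ be $f_\rho$ minus the harmonic function with the same boundary values. The solution of $-\Delta\zeta=\operatorname{sign}k$ with zero boundary values has $|D\zeta|\leq C_0$. Thus $\int|k|=\int Df_\rho\cdot D\zeta\leq\rho^{1-o(1)}$, and \eqref{Nash} gives $\|k\|_{L^2(B_1)}\leq\rho^{2/(n+2)-o(1)}$. Also $\|N_a\circ\Phi\|_\rho\leq C\rho^{\alpha+\mu}$ by \eqref{error bound}. So for each small $\rho$ there is a harmonic function $g^\rho:B_\rho\to P^\perp$ with $\|\psi-g^\rho\|_\rho\leq C\rho^{\nu+\mu}$.

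Write $g^\rho=\sum_{j\leq\nu}g_j^\rho+R^\rho$, where $g^\rho_j$ is a homogeneous harmonic polynomial of degree $j$ and $R^\rho$ collects the degrees $\geq j_1=\lfloor\nu\rfloor+1$. Different degrees are orthogonal on balls, and $\|g^\rho-g^{\rho/2}\|_{\rho/2}\leq C\rho^{\nu+\mu}$. Hence
\[
 \|g_j^\rho-g_j^{\rho/2}\|_1\leq C\rho^{\nu+\mu-j},\qquad\|R^{\rho/2}\|_{\rho/2}\leq2^{-j_1}\|R^\rho\|_\rho+C\rho^{\nu+\mu}.
\]
Iterating over dyadic radii gives a harmonic polynomial $h$ of degree at most $\nu$ with $\|\psi-h\|_\rho=O(\rho^{\nu+\mu'})$, whenever $0<\mu'\leq\mu$ and $\nu+\mu'<j_1$. By \eqref{order}, $h$ has no terms of degree less than $\nu$. Again by \eqref{order}, if $\alpha>\nu$ then $h\neq0$, so that $\nu$ is an integer. Thus $\nu$ is an integer or equals $\alpha$. In both cases $j_1-\nu\geq1/q$, so we may take $\mu'=\mu$. This proves (v).

\medskip\noindent\emph{Step 3. Comparing $\alpha$ with $\nu$: conclusion} (vi).
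If $\alpha>\nu$, then $\nu$ is an integer, so $\alpha\geq\nu+1/q$ by (i). For $E=\graph h$, the quantity $\bar a_E(\rho)$ is comparable to $\|\psi-h\|_\rho+\rho^\alpha$ for small $\rho$. By \eqref{transfer} and (v), \eqref{single sheet} holds for some $\mu'>0$ if and only if $\alpha>\nu$.

If $\nu$ is not an integer, then $\alpha=\nu$ and $h=0$. So ($*$) applies with $\psi'=0$ and $b=0$. A tangent function relative to $P$ is an $L^2_{\rm loc}$ limit of Lipschitz graphical approximations of the rescaled currents, divided by their height excess. The graphs differ from the rescaled currents by vanishing mass, and the excess is comparable to $\rho^{\alpha-1}$ by \eqref{transfer}. So \eqref{multiplicities}, with $0$ in place of $\psi$, identifies every such limit as a positive multiple of $\varphi$.

\medskip\noindent\emph{Step 4. Uniqueness: conclusion} (vii).
Let $\Gamma$ and $\tilde\Gamma$ be the graphs of $\psi+\varphi$ and $\tilde\psi+\tilde\varphi$ over a small closed ball. Both contain $0$, by \eqref{asymptotic}. Both are Lipschitz, so the distance to either is comparable to the vertical distance. Decrease $\mu$ so that it is a rate for both models. Put $\alpha_0=\min\{\alpha,\tilde\alpha\}\geq1$ and $\delta=\rho^{\alpha_0+\mu/2}$. By \eqref{transfer},
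\begin{equation}\label{one side}
 \bar a_{\tilde\Gamma}(\rho)\leq C\rho^{\alpha_0+\mu}.
\end{equation}
By Chebyshev's inequality, for all $x\in B_\rho$ outside a set of measure $C\rho^{n+\mu}$, the points of $\Gamma$ above $x$ are within $\delta$ of $\tilde\Gamma$, and the points of $\tilde\Gamma$ above $x$ are within $\delta$ of $\spt T$.

Among these $x$, consider those above which some point of $\tilde\Gamma$ is farther than $3\delta$ from $\Gamma$, and take a maximal $4\delta$-separated subset. Its members yield disjoint balls of radius $\delta$, centered on $\spt T$, contained in $\mathbf C_{3\rho}$, and at distance at least $\delta$ from $\Gamma$. By the monotonicity formula each ball has mass at least $|B_\delta|$. By \eqref{asymptotic} their total mass is at most $C\rho^{n+\mu}$. So these $x$ also form a set of measure at most $C\rho^{n+\mu}$.

Put $b_\rho=\rho^{-\alpha_0}(\psi-\tilde\psi)(\rho\,\cdot)$. We have shown that, for $x\in B_1$ outside a set of measure $C\rho^\mu$, the sets
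\[
 b_\rho(x)+\rho^{\alpha-\alpha_0}\spt\varphi(x)\qquad\text{and}\qquad\rho^{\tilde\alpha-\alpha_0}\spt\tilde\varphi(x)
\]
are within Hausdorff distance $C\rho^{\mu/2}$. Compare their diameters as $\rho\to0$. Since $\varphi$ and $\tilde\varphi$ are non-zero and average-free, we find $\tilde\alpha=\alpha$.

For a finite set $A\subset P^\perp$ let $c(A)$ be its coordinatewise maximum, and put $b=c(\spt\tilde\varphi)-c(\spt\varphi)$. This function is continuous and $\alpha$-homogeneous. Off the exceptional set, $|b_\rho-b|\leq C\rho^{\mu/2}$. Letting $\rho\to0$ gives $\spt\tilde\varphi=b+\spt\varphi$. On the exceptional set we have $|b_\rho-b|\leq C+C\rho^{-\alpha}\dist(Y_1(\rho\,\cdot),\tilde\Gamma)$. With \eqref{one side}, this gives $\|b_\rho-b\|_{L^2(B_1)}\leq C\rho^{\mu/2}$, which is the required estimate for $\psi-\tilde\psi-b$.

Finally, suppose that the second model has the multiplicities of $T$. By ($*$) with $\psi'=\tilde\psi$, we have $\tilde\varphi=\varphi+b$. Taking averages gives $b=0$. Since $\alpha\geq\nu$, it follows that $\|h-\tilde h\|_\rho=o(\rho^\nu)$, and so $\tilde h=h$ by homogeneity. \qed

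\end{document}
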